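\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathsf K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Quadratic quasilinear Schr\"odinger equations]{Quadratic quasilinear Schr\"odinger equations half a derivative above scaling}
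\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove large data local well-posedness for general quasilinear Schr\"odinger equations with quadratic interactions when $\la x\ra^2u_0\in H^s(\R^d)$, $s>\frac{d+3}2$ and $d\ge3$. The exponent is optimal. It is $\frac32$ derivatives below that of Pineau and Taylor, and half a derivative below what is possible in their spaces $l^1H^s$. For $d=2$ we reach $s>\frac{11}4$. The initial metric is assumed to be nontrapping. If it is indefinite, we also assume that the equation is scalar and that null bicharacteristics do not branch. The main step is to propagate a fractional power of the Galilean vector field through a large, rough metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the local Cauchy theory, for data of arbitrary size, of the equation
\begin{equation}\label{full}
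\begin{cases}
i\pa_tu+g^{jk}(u,\nabla u)\pa_j\pa_ku=F(u,\nabla u),\qquad u:[0,T]\times\R^d\to\mathbb C^m,\\
u(0)=u_0.
\end{cases}
\end{equation}
The functions $g$ and $F$ are smooth in the real sense, so they may involve complex conjugates. The matrix $g$ is real and symmetric, and $g_\infty:=g(0)$ is invertible, of any signature. The function $F$ vanishes to second order at the origin. All quadratic interactions are therefore allowed. The scaling exponent is $\frac d2+1$, and we ask how close to it one can come.

Some decay of the data is needed, because the first order coefficients of the linearized equation must have bounded integrals along bicharacteristics \cite{Miz}. Kenig, Ponce and Vega \cite{KPV04}, and with Rolvung \cite{KPRV} in the ultrahyperbolic case, solved \eqref{full} for nontrapping data in $H^s\cap L^2(\la x\ra^Ndx)$ with $s$ and $N$ large. In these spaces Shao and Zhou \cite{SZ} reached $s>\frac d2+4$ for small data, and $s>\frac d2+\frac92$ for large data and elliptic metrics. Marzuola, Metcalfe and Tataru \cite{MMT1,MMT3} introduced the spaces $l^1H^s$, in which the part of $u$ at frequency $\lambda$ is summable over cubes of side $\lambda$. They proved well-posedness for $s>\frac d2+3$, assuming ellipticity when the data are large. Pineau and Taylor \cite{PT} extended this to ultrahyperbolic metrics. Their exponent is the one we improve.

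More is known for special classes of equations. If there are no quadratic interactions and the data are small, then $u_0\in H^s$ with $s>\frac{d+3}2$ suffices, by the work of Ifrim and Tataru \cite{IT} and of Ifrim, Pineau and Tataru \cite{IPT}. For semilinear equations that are quadratic in $\nabla u$, Bejenaru \cite{Bej2} and Bejenaru and Tataru \cite{BT} work one derivative above scaling. In the plane this gap can be closed for small data with angular regularity \cite{Bej1}.

The difference between the quadratic and cubic results has a simple explanation. Suppose that a wave of frequency $\lambda$ and unit $H^s$ norm fills a tube of width $\lambda^{-1}$ and length $L$. The integral of $|\nabla^2u|$ along the tube is then about
\begin{equation}\label{tube}
L^{\frac12}\lambda^{\frac{d+3}2-s}.
\end{equation}
The space $l^1H^s$ allows $L=\lambda$, which forces $s\ge\frac d2+2$. Localized data have $L\ls1$. However, the solution travels a distance $\lambda$ in unit time, so this advantage appears to be lost at once. We show that it is not lost: the nonlinear flow does not create long thin tubes from localized data.

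\subsection{Statements of the results}
Along with \eqref{full} we treat
\begin{equation}\label{div}
i\pa_tu+\pa_jg^{jk}(u)\pa_ku=F(u,\nabla u),
\end{equation}
where $F$ is in addition a polynomial of degree at most two in $(\nabla u,\nabla\bar u)$. Put
\[
\|f\|_{\cH^s}:=\|\la x\ra^2f\|_{H^s},\qquad s_2:=\tfrac{11}4,\qquad s_d:=\tfrac{d+3}2\quad(d\ge3).
\]
At this regularity the metric need not be Lipschitz, so its bicharacteristics have to be defined. Let $g_*$ be a continuous non-degenerate metric with $\nabla g_*\in H^\sigma$ for some $\sigma>\frac{d-1}2$, and let $a=g_*^{jk}\xi_j\xi_k$. A \emph{ray} is a locally absolutely continuous solution of
\[
\dot x=|\xi|^{-1}\nabla_\xi a,\qquad\dot\xi=-|\xi|^{-1}\nabla_xa,\qquad\xi\ne0.
\]
The first equation makes $x(\cdot)$ a regular $C^1$ curve. On such a curve $\nabla g_*$ has a trace in $L^2_{loc}$, which gives a meaning to the second equation. A ray is \emph{complete} if it is defined on $\R$, and \emph{null} if $a=0$ on it.

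\begin{definition}
The metric $g_*$ is \emph{nontrapping} if $|x|\to\infty$ at both ends of every complete ray. It is \emph{nonbranching} if two complete null rays that agree at one time coincide.
\end{definition}

We call a solution \emph{regular} if it belongs to $L^\infty([0,T];\cH^{s+10})$.

\begin{theorem}\label{main}
Let $d\ge2$, $s>s_d$ and $n\ge s+20$. Let $u_*\in\cH^s$ be such that $g_*=g(u_*,\nabla u_*)$ is non-degenerate and nontrapping. If $g_*$ is indefinite, assume also that $m=1$ and that $g_*$ is nonbranching. Then there are $T,C>0$ and an open ball $\cO\subset\cH^s$ centered at $u_*$ with the following properties.
\begin{enumerate}
\item[(i)] For each Schwartz $u_0\in\cO$, the equation \eqref{full} has a unique regular solution on $[0,T]$.
\item[(ii)] The map $u_0\mapsto u$ has a unique continuous extension $\cO\to C([0,T];H^s)$, and its values solve \eqref{full}.
\item[(iii)] These solutions satisfy
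\[
\|u\|_{L^\infty H^n}\le C\|u_0\|_{H^n},\qquad\|u^1-u^2\|_{L^\infty L^2}\le C\|u_0^1-u_0^2\|_{L^2}.
\]
\end{enumerate}
The same holds for \eqref{div}, with $g_*=g(u_*)$, when $s>s_d-1$.
\end{theorem}

To our knowledge the range of $s$ is new even for small data, and even for semilinear equations of the form \eqref{div}. For $d\ge3$ it cannot be enlarged, and the change of function space cannot be avoided.

\begin{proposition}\label{sharp}
Let $d\ge2$ and $u_*=0$. Consider, with any choice of signs, the scalar equation
\begin{equation}\label{ex1}
i\pa_tu+\pa_1^2u\pm\pa_2^2u\pm\dots\pm\pa_d^2u+\re(\pa_1u)\,\pa_2^2u=0 .
\end{equation}
The conclusion of Theorem \ref{main} fails for $\frac d2+1<s\le\frac{d+3}2$. If $\cO$ is taken to be a ball in $l^1H^s$, it fails for $\frac d2+1<s<\frac d2+2$.
\end{proposition}

The restriction to $m=1$ for indefinite metrics cannot simply be dropped either.

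\begin{proposition}\label{system}
For $d\ge2$ there are a system \eqref{full} with $m=3$ and a constant indefinite metric, and a Schwartz datum $u_*$, with the following property. For no $s\ge0$, $T>0$ and neighborhood of $u_*$ in $\cH^s$ or $l^1H^s$ do all data in that neighborhood have solutions that are uniformly bounded in $L^\infty([0,T];H^s)$.
\end{proposition}

The theorem in \cite{PT} is stated for all $m$. Its energy estimate integrates the term $\tilde b^j\pa_j\bar v$ by parts, which requires the matrices $\tilde b^j$ to be symmetric. By Proposition \ref{system}, that statement needs a structural restriction in the case of systems.

\begin{remark}\label{branch}
Nonbranching is automatic if $d=2$. It is also automatic if $s>\frac{d+5}2$, hence in the whole range of \cite{PT}. In the remaining cases, the balls $\cO$ cover an open dense subset of the nontrapping data in $\cH^s$, which includes all small data. These facts are checked in Section \ref{sec:flow}.
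\end{remark}

\begin{remark}
Several things are not proved here. For $d=2$ the range $\frac52<s\le\frac{11}4$ remains open, and we do not treat $d=1$. We prove nothing about branching data outside the balls $\cO$. The weight $\la x\ra^2$ is not claimed to be optimal. Since $\cH^s$ contains no space $l^1H^{s'}$, Theorem \ref{main} does not recover the translation invariant results of \cite{MMT3,PT}.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:prelim} introduces the weights and norms, and Section \ref{sec:over} describes the argument. In Section \ref{sec:flow} we build a multiplier adapted to the rough bicharacteristic flow. Section \ref{sec:multi} contains the multilinear estimates, and Section \ref{sec:lin} the linear theory. The weighted bounds are proved in Section \ref{sec:weight}, and Theorem \ref{main} in Section \ref{sec:wp}. Section \ref{sec:ex} contains the two counterexamples.

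\section{Preliminaries}\label{sec:prelim}
Set $\iota=1$ and $U=(u,\nabla u)$ for \eqref{full}. Set $\iota=0$ and $U=u$ for \eqref{div}. After changing $F$ in the second case and adding a viscosity $\ve\in[0,1]$, both equations read
\begin{equation}\label{visc}
\cL_\infty u+G^{jk}\pa_j\pa_ku=F,\qquad\cL_\infty:=i\pa_t+g_\infty^{jk}\pa_j\pa_k-i\ve\Delta,\qquad G:=g(U)-g_\infty .
\end{equation}
Let $\alpha=\min\{\frac12,\frac{d-1}4\}$. The assumption on $s$ lets us fix $\delta\in(0,\frac1{100})$ with
\[
s_0:=\tfrac d2+1-\alpha+\iota+8\delta<s.
\]
Put $\rho=\la x\ra^{\frac12+\delta}$. Space-time norms are taken over $[0,T]\times\R^d$, with $T<1$. The exponent $N$ in a decay estimate may be taken arbitrarily large.

We use the classical calculus for the symbol classes $S^k=S^k_{1,0}$; see \cite{Tay}. We also use the sharp G\aa rding inequality for systems \cite{LN}: if a Hermitian symbol $\mathbf a\in S^{2\sigma+1}$ is nonnegative for large $\xi$, then $\re\la Op(\mathbf a)f,f\ra\ge-C\|f\|_{H^\sigma}^2$.

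\subsection{Littlewood-Paley decomposition}
The frequencies $\kappa,\mu,\nu\ge1$ are powers of two. We write $f_\mu=P_\mu f$ for a radial dyadic decomposition, with $P_1$ supported in $B(0,2)$. We set $f_{\le\lambda}=\sum_{\mu\le\lambda}f_\mu$, which is zero if $\lambda<1$. Put $c=2^{-30}$.

For $\mu\ge2$ we split $P_\mu$ into boundedly many smooth multipliers $P_\theta$, supported in balls $\theta=B(\xi_\theta,10^{-4}|\xi_\theta|)$. These balls, and $B(0,2)$ for $\mu=1$, are called \emph{boxes}. We write $\lambda_\theta=\mu$ and $f_\theta=P_\theta f$. The concentric dilate of $\theta$ is $k\theta$, and $\pm k\theta$ is the union of $k\theta$ and its reflection. The multiplier $\tilde P_\theta$ equals one on $4\theta$ and is supported in $5\theta$. A \emph{$\theta$-wave} is a Lipschitz map $[0,T]\to L^2$, possibly vector valued, with Fourier support in $4\theta$.

Two boxes are \emph{neighbors} if $2\theta$ meets $\pm2\theta'$. They are \emph{separated} if $20\theta$ misses $\pm20\theta'$. Three vectors that nearly agree up to sign cannot add up to zero. This gives the following fact.
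\begin{itemize}
\item[(T)] Suppose that $\xi_1+\xi_2+\xi_3=0$ with $\xi_i\in\pm5\theta_i$, and that some $\lambda_{\theta_i}$ is large. Then at least two of the three pairs of boxes are separated.
\end{itemize}
Estimates in which all frequencies are bounded follow from Bernstein's inequality, and we do not mention them separately.

Let $k_r$ be the normalized indicator function of $B(0,r)$, and let $k_0$ be the Dirac mass. Put $A_rf=(k_r*|f|^2)^{1/2}$. An \emph{average} is an operator
\[
\K f=\int_{[0,\infty)}k_r*|f|\,d\pi(r),\qquad\pi\ge0,\qquad\int\la r\ra^Nd\pi\ls_N1 .
\]
The measure $\pi$ does not depend on $t$. It may change from one occurrence of $\K$ to the next, with uniform moment bounds. Since $k_r*k_{r'}\ls k_{r+r'}$, we have $\K\K f\ls\K f$. Weights with $\varpi(x)\ls\la x-x'\ra^C\varpi(x')$ may be moved across $\K$, and all our weights are of this kind.

Let $K_\nu(x)=\nu^d\exp(-\la\nu x\ra^{1/2})$. If $\phi$ has frequencies $O(\nu)$, then reproducing it with a Gevrey cutoff gives $|\nabla^j\phi|\ls\nu^jK_\nu*|\phi|$ and
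\begin{equation}\label{lip}
|\phi(x)-\phi(x')|\ls\min\{1,\nu|x-x'|\}\big(K_\nu*|\phi|(x)+K_\nu*|\phi|(x')\big).
\end{equation}
Consequently, if an operator $Q$ has kernel $O(\mu^d\la\mu(x-x')\ra^{-N})$, then
\begin{equation}\label{comm}
|[Q,\phi]f|\ls\nu\mu^{-1}\K(\K\phi\,\K f).
\end{equation}

\subsection{The Galilean weight}
Let $y=\frac12g_\infty^{-1}x$, $D=-i\nabla$ and $J=y-tD$. The operator $J$ is the conjugate of $y$ by the free flow, so it commutes with $i\pa_t+g_\infty^{jk}\pa_j\pa_k$. We have
\begin{equation}\label{boost}
e^{ih\cdot J}f(x)=e^{ih\cdot y-\frac i4th\cdot g_\infty^{-1}h}f(x-th),\qquad p(J)=\int\hat p(h)e^{ih\cdot J}dh .
\end{equation}
For $p\in S^k(\R^d)$, it follows that $p(J)$ has symbol $p_t(y-t\xi)$, where $\hat p_t=e^{-\frac i4th\cdot g_\infty^{-1}h}\hat p$. The family $p_t$ is bounded in $S^k$, because $\hat p$ is Schwartz away from the origin.

Let $w$ be the convolution of $\la\cdot\ra^\alpha$ with a Schwartz probability density whose Fourier transform is supported in a very small ball. Then $w\approx\la\cdot\ra^\alpha$, and $w_t-\la\cdot\ra^\alpha$ is bounded in $S^0$. Moreover, $w(J)$ moves frequencies by at most $c$, and it moves $x$ and $y$ by at most $ct$. With $\mu=\lambda_\theta$, define
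\[
W_\mu=\big(1,\ w(J),\ \la T\mu\ra^{\alpha-2}\la J\ra^2\big),\qquad z_\theta=W_\mu u_\theta .
\]
The corresponding weights in physical space are
\[
\ell_\mu=\la x\ra+t\mu,\qquad\Omega_\mu=\ell_\mu^\alpha\big\la x/\la T\mu\ra\big\ra^{2-\alpha}\approx\ell_\mu^\alpha+\la T\mu\ra^{\alpha-2}\ell_\mu^2 .
\]
They satisfy
\begin{equation}\label{Om}
(\mu/\kappa)^\alpha\,\Omega_\kappa\ls\Omega_\mu\ls(\kappa/\mu)^{2-\alpha}\Omega_\kappa\qquad(\mu\ls\kappa).
\end{equation}
The symbol of $W_\mu$ can be much smaller than $\Omega_\mu$ only in the \emph{outgoing zone}
\[
Z_\theta=\{(t,x):t\mu\ge1,\ y/t\in10\theta\}.
\]
There $\la x\ra\approx t\mu$ and $\Omega_\mu\approx(t\mu)^\alpha$.

\begin{lemma}\label{lem:J}
Let $\mu=\lambda_\theta$.
\begin{enumerate}
\item[(a)] If $f$ has frequencies $O(\mu)$ and $p\in S^\alpha$, then $|p(J)f|+|W_\mu f|\ls\Omega_\mu\K f$.
\item[(b)] For $(t,x)\notin Z_\theta$ and $p\in S^k$, the operator $p(J)\tilde P_\theta$ has kernel
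\[
O\big(\ell_\mu(t,x)^k\mu^d\la\mu(x-x')\ra^{-N}\big).
\]
At such points $\Omega_\mu\K u_\theta\ls\K z_\theta$ and $\ell_\mu^\alpha\K u_\theta\ls\K(u_\theta,w(J)u_\theta)$.
\item[(c)] With $r$ ranging over $2^{\mathbb Z}$, and for $p=6,\infty$,
\[
|u_\theta|\ls\sum_r(r/t)^\alpha\la r/t\ra^{-N}A_rz_\theta,\qquad
\|u_\theta(t)\|_{L^p}\ls\mu^{\frac d2-\frac dp}\la t\mu\ra^{-\alpha}\|z_\theta(t)\|_{L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $|\la J\ra^2f|\ls\ell_\mu^2\K f$. Next,
\[
p(J)f=p(0)f+\int\hat p(h)(e^{ih\cdot J}-1)f\,dh,\qquad|\hat p(h)|\ls|h|^{-d-\alpha}\la h\ra^{-N}.
\]
If $t|h|\le\mu^{-1}$, then $|(e^{ih\cdot J}-1)f|\ls\min\{1,|h|\ell_\mu\}K_\mu*|f|$. These $h$ contribute $O(\ell_\mu^\alpha\K f)$. The others contribute at most a multiple of
\[
t^\alpha\int_{|x'|>1/\mu}|x'|^{-d-\alpha}\la x'\ra^{-N}\big(|f(x)|+|f(x-x')|\big)dx'\ls(t\mu)^\alpha\K f .
\]

(b) Suppose that $t\mu<1$ or $y/t\notin6\theta$. Then $\la y-t\xi\ra\approx\ell_\mu$ for $\xi\in5\theta$, and each $\xi$ derivative of $p_t(y-t\xi)$ gains $t/\ell_\mu\le\mu^{-1}$. This proves the kernel bound. Taking $p=1/w$ and $p=\la\cdot\ra^{-2}$ gives both inequalities at these points, with $|u_\theta|$ in place of $\K u_\theta$. The remaining points lie at distance $\gtrsim\ell_\mu(t,x)$ from any $x$ with $(t,x)\notin Z_\theta$. For them the moments of $\pi$ absorb the weight.

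(c) The Fourier transform of $1/w$ is $O(|h|^{\alpha-d}\la h\ra^{-N})$, so the first bound follows from \eqref{boost}. For the second, use $\|A_rz_\theta\|_{L^p}\ls(r+\mu^{-1})^{\frac dp-\frac d2}\|z_\theta\|_{L^2}$ and $\alpha<\frac d3$.
\end{proof}

\subsection{Function spaces}
The norms depend on a given solution of \eqref{visc}. Put
\[
\cL_\mu=\cL_\infty+\pa_jG^{jk}_{\le c\mu}\pa_k,\qquad\mathfrak d_\mu=\sum_{\nu\le c\mu}\nu K_\nu*|G_\nu| .
\]
For a $\theta$-wave $v$, with $\mu=\lambda_\theta$ and $v^\sharp=K_\mu*|v|$, define
\[
S_\theta(v)^2=\|v\|_{L^\infty L^2}^2+\ve\mu^2\|v\|_{L^2}^2+\iint\big(\mu\mathfrak d_\mu+|\pa_tG_{\le c\mu}|\big)(v^\sharp)^2+\iint|\cL_\mu v|\,v^\sharp .
\]
This quantity collects the errors in a Morawetz identity. It is homogeneous in $v$, and we do not need it to be a norm. For an arbitrary measurable $v$, let
\begin{align*}
\|v\|_{X_\theta}={}&\|v\|_{L^\infty L^2}+\ve^{\frac12}\mu\|v\|_{L^2}+\mu^{\frac12}\|\rho^{-1}v\|_{L^2}\\
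&+\sup\,(r+\lambda_{\theta'}^{-1})^{\frac{d-1}2}(\mu+\lambda_{\theta'})^{\frac12}\|v\,A_rv'\|_{L^2}.
\end{align*}
The supremum is over $r>0$, boxes $\theta'$ separated from $\theta$, and $\theta'$-waves $v'$ with $S_{\theta'}(v')\le1$. The dual norm is
\[
\|f\|_{Y_\theta}=\sup_{\|v\|_{X_\theta}\le1}\iint|f||v|\ \le\ \min\big\{\|f\|_{L^1L^2},\ \mu^{-\frac12}\|\rho f\|_{L^2}\big\}.
\]
Both norms are monotone in the absolute value. From $k_r*k_{r'}\ls k_{r+r'}$ we get $\|(\K|v|^2)^{1/2}\|_{X_\theta}\ls\|v\|_{X_\theta}$. Hence averages are bounded on $X_\theta$ and $Y_\theta$. They may also be moved from one factor of an integral to the others, since $\K(vv')\le(\K|v|^2)^{1/2}(\K|v'|^2)^{1/2}$. We do this without comment. Finally, set
\begin{gather*}
\|v\|_{X^\sigma}^2=\sum_{\theta,\theta'\text{ neighbors}}\lambda_\theta^{2\sigma}\|v_{\theta'}\|_{X_\theta}^2,\qquad\|f\|_{Y^\sigma}^2=\sum_\theta\lambda_\theta^{2\sigma}\|f_\theta\|_{Y_\theta}^2,\\
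S^\sigma(v)^2=\sum_\theta\lambda_\theta^{2\sigma}S_\theta(v_\theta)^2,\qquad\mathcal N^\sigma(T)^2=\sum_\theta\lambda_\theta^{2\sigma}S_\theta(z_\theta)^2,\\
\|v\|_{LE^\sigma}^2=\sum_\theta\lambda_\theta^{2\sigma+1}\|\rho^{-1}v_\theta\|_{L^2}^2\approx\|\rho^{-1}v\|_{L^2H^{\sigma+1/2}}^2 .
\end{gather*}
Note that $\mathcal N^\sigma(T)$ depends on $T$ through both the time interval and $W_\mu$.

\section{Overview of the proof}\label{sec:over}
\subsection{The bootstrap}
In Sections \ref{sec:multi}--\ref{sec:weight}, $u$ is a regular solution of \eqref{visc} with $u_0\in\cO$, and
\begin{equation}\label{boot}
\mathcal N^{s_0}(T')\le M\qquad\text{for all }T'\le T .
\end{equation}
Constants may depend on $M$, $u_*$ and the Sobolev exponents, but not on $\ve$ or $T$. We write $o(1)$ for a quantity that tends to zero, uniformly in $\ve$ and $u$, when $T$ and the radius of $\cO$ tend to zero. These two parameters are always chosen last. Since $\pa_tu$ is bounded in $H^{-d}$, interpolation gives
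\begin{equation}\label{close}
\|u-u_*\|_{L^\infty H^{s_0-\delta}}=o(1).
\end{equation}
In particular $g(U)$ is uniformly non-degenerate. The goal is the bound $\mathcal N^s(T)\ls\|u_0\|_{\cH^s}$.

\subsection{Excluding long tubes}
The use of $J$ to obtain decay is classical \cite{GV}. By Lemma \ref{lem:J}(c), a bound on $w(J)u_\theta$ says that $|u_\theta|$ is mostly spread out at scale $t$, rather than at scale $\lambda_\theta^{-1}$. We combine this with a bilinear estimate that improves as the scale grows. When $\alpha=\frac12$, the gain pays exactly for the factor $L^{1/2}$ in \eqref{tube}. The bilinear estimate comes from an interaction Morawetz identity \cite{CKSTT,PV}. The use of such identities for quasilinear flows, including indefinite ones, is due to \cite{IT,IPT}. We need a version for large metrics and at all scales.

\subsection{The linear flow}
The large part of the coefficients is handled by a positive commutator, following Doi \cite{Doi}. Away from the null cone we remove the conjugate first order term, as in \cite{Chi}. Near the cone we combine a nearly even energy multiplier with an odd smoothing multiplier, as in \cite{KPV98,PT}. Symbols defined by integration along rays have uncontrolled derivatives at our regularity. We use instead the value function of a control problem. This idea is borrowed from converse Lyapunov theorems for differential inclusions \cite{CLS,TP}.

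\subsection{Propagating the weight}
Outside $Z_\theta$ the operator $W_\mu$ acts like multiplication by $\Omega_\mu$, and the linear estimates suffice. Inside $Z_\theta$ there are two dangerous interactions. First, a slower wave can deflect $u_\theta$. The component $\la J\ra^2$ of $W_\mu$ ensures that slower waves are small there. Second, two outgoing waves can produce a wave that is not outgoing. Our estimate for this interaction requires $\alpha\le\frac{d-1}4$, which causes the loss in dimension two.

\section{The bicharacteristic flow}\label{sec:flow}
Let $G_*=g_*-g_\infty\in\cH^{s-\iota}$. Let $b_*=(b_*^j)\in\cH^{s-1-\iota}$ take values in the real-linear maps of $\mathbb C^m$. For dyadic $\Lambda\le\infty$, put
\begin{gather*}
g^\Lambda=g_\infty+P_{\le\Lambda}G_*,\qquad b^\Lambda=P_{\le\Lambda}b_*,\qquad a=a^\Lambda=g^\Lambda\xi\cdot\xi,\\
H=|\xi|^{-1}(\nabla_\xi a\cdot\nabla_x-\nabla_xa\cdot\nabla_\xi),\\
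\beta=\beta^\Lambda=\rho^{-2}+\sum_{\nu\le\Lambda}\beta_\nu,\qquad\beta_\nu=K_\nu*(\nu|P_\nu G_*|+|P_\nu b_*|).
\end{gather*}
All constants in this section are independent of $\Lambda$. We have
\begin{equation}\label{beta}
|\nabla g^\Lambda|+|b^\Lambda|\ls\beta,\qquad|\nabla^2g^\Lambda|+|\nabla b^\Lambda|+|\nabla\beta|\ls\Lambda\beta .
\end{equation}

\subsection{Approximate rays}
Call a Lipschitz curve \emph{straight} if $|\dot x-V|\le|V|/10$ for a constant vector $V$ with $|V|\approx1$. Since $s-1-\iota>\frac{d-1}2+\delta$, Young's inequality gives $\|\la x\ra\beta_\nu\|_{L^2_{x_1}L^\infty_{x'}}\ls\nu^{-\delta}$ in any orthonormal coordinates. Hence, if a straight curve satisfies $|x(\tau)|\ge R$ on a set $E$, then
\begin{equation}\label{trace}
\int_E\beta_\nu(x(\tau))\,d\tau\ls\nu^{-\delta}\min\{|E|,\la R\ra^{-1}\}^\delta .
\end{equation}
The same bound, with $\nu=1$, holds for $\rho^{-2}$. In particular, the dyadic series for $\nabla g_*$ and $b_*$ converge in $L^1$ on the curve, and their sums are the traces.

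An \emph{$\omega$-ray} for $g^\Lambda$ is an absolutely continuous curve $\gamma=(x,\xi)$ on a compact interval, with $\xi\ne0$, such that $\big\|\dot x-|\xi|^{-1}\nabla_\xi a\big\|_{L^\infty}<\omega$. For small $\omega$ it is locally straight. Its \emph{defect} is
\[
\mathsf D(\gamma)=\int|\xi|^{-1}\big|\dot\xi+|\xi|^{-1}\nabla_xa\big|\,d\tau .
\]
We call $\gamma$ \emph{fine} if it is an $\omega_0$-ray with $\Lambda\ge\omega_0^{-1}$ and $\mathsf D(\gamma)\le\omega_0$.

\begin{lemma}\label{lem:rays}
Let $g_*$ be nontrapping, and let $\omega_0$ be small enough.
\begin{enumerate}
\item[(a)] Let $\gamma_j$ be $\omega_j$-rays for $g^{\Lambda_j}$, where $\omega_j\to0$, $\mathsf D(\gamma_j)\to0$ and $\Lambda_j\to\infty$. Suppose that $\gamma_j(0)$ converges to a point with $\xi\neq0$. Then a subsequence converges locally uniformly to a ray. The functions $\nabla g^{\Lambda_j}(x_j)$ and $b^{\Lambda_j}(x_j)$ converge in $L^1_{loc}$ to the traces on that ray.
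\item[(b)] A fine curve consists of boundedly many straight arcs, and
\begin{equation}\label{miz}
\int_{\gamma\cap\{|x|\ge R\}}\beta^\infty\ls\la R\ra^{-\delta}.
\end{equation}
If both its endpoints lie in $B(0,R)$, then its duration is $O(\la R\ra)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any interval, the variations of $\xi/|\xi|$, $\log|\xi|$ and $g^\Lambda(x)$ are $O(\mathsf D(\gamma)+\int\beta)$. By \eqref{trace} and a continuity argument, there are $\tau_0,R_0>0$ such that a fine curve is straight on each interval of length $\tau_0$, and on each interval where $|x|\ge R_0$.

In (a), these variations over a short interval $I$ are thus $O(|I|^\delta+\mathsf D(\gamma_j))$. The Arzel\`a--Ascoli theorem gives a limit. Replacing $\Lambda_j$ by a fixed $\Lambda$ changes $\nabla g^{\Lambda_j}(x_j)$ and $b^{\Lambda_j}(x_j)$ by $O(\Lambda^{-\delta})$ in $L^1_{loc}$, by \eqref{trace}. This proves the convergence of the traces, and shows that the limit is a ray.

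For small $\omega_0$, a fine curve cannot remain in $B(0,4R_0)$ for longer than some fixed time. Otherwise (a) would give a bounded complete ray. Next, a straight arc with both ends on the sphere $|x|=R_0$ stays in $B(0,4R_0)$. So the time between the first and last visits to $\overline{B(0,R_0)}$ is bounded. Before the first visit and after the last, the curve is straight. This and \eqref{trace} prove (b).
\end{proof}

Applying (a) to the integral curves of $H$ gives a complete ray through every point. Hence every ray on a compact interval extends to a complete one. Along a ray, $\frac d{d\tau}a^\Lambda\to0$ in $L^1_{loc}$ as $\Lambda\to\infty$, so $a^\infty$ is constant.

We can now check Remark \ref{branch}. Near a given point of a ray, use the coordinate $x_1$ along its velocity as the parameter. If $s-\iota>\frac{d+3}2$, then $\nabla^2g_*\in L^2_{x_1}L^\infty_{x'}$, and Gronwall's inequality gives uniqueness. If $d=2$, the direction of a null covector is locally a smooth function of $g_*$. A null ray then solves an equation $dx_2/dx_1=h(g_*(x))$ with $h$ smooth, and $\nabla g_*\in L^2_{x_1}L^\infty_{x_2}$ gives uniqueness.

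Finally, let $g'-g_*$ be small in $\cH^{s-\iota}$. A ray of $g'$ is an $\omega_0$-ray for $g_*$. On any interval where it is fine, its defect is $O(\|g'-g_*\|_{\cH^{s-\iota}})$, by (b) and the proof of \eqref{trace}. By continuity it is fine on every interval, so it escapes. Thus nontrapping is an open condition. Schwartz data are dense and nonbranching, which gives the last claim of the remark.

\subsection{Escape functions}
Let $\Lambda$ be finite and large. Let $B$ and $\psi_0$ be continuous and homogeneous of degree zero in $\xi$. Assume that $\psi_0$ is bounded and that $\int_\gamma|B|\le A$ on fine curves, where $A\ge1$. For $\omega\le\omega_0/(2A)$, define
\begin{equation}\label{value}
p_0(x,\xi)=\sup_\gamma\Big\{\psi_0(\gamma(0))+\int_\gamma B-\omega^{-1}\mathsf D(\gamma)\Big\}.
\end{equation}
The supremum is over all $\omega$-rays on intervals $[0,\tau]$, $\tau\ge0$, that end at $(x,\xi)$. Consider the maps
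\[
\Phi(x,\xi)=(x+\Lambda^{-1}x',\ \xi+|\xi|\xi'),\qquad|(x',\xi')|\le\varsigma .
\]
Let $p$ be the mean of $p_0\circ\Phi$ with respect to a smooth probability density in $(x',\xi')$.

\begin{lemma}\label{lem:value}
We have $\psi_0\le p_0\le\sup\psi_0+A$. If $\varsigma\ll\omega$, then
\[
|\nabla_x^j\nabla_\xi^kp|\le C_{j,k,\varsigma}\|p_0\|_{L^\infty}\Lambda^j|\xi|^{-k},\qquad Hp\ge\inf_\Phi B\circ\Phi-C\varsigma\omega^{-1}\beta .
\]
\end{lemma}

\begin{proof}
Cut $\gamma$ into at most $1+\mathsf D(\gamma)/\omega_0$ fine pieces. This bounds the expression in \eqref{value} by
\begin{equation}\label{cost}
\psi_0(\gamma(0))+A-(2\omega)^{-1}\mathsf D(\gamma).
\end{equation}
The trivial curve gives $p_0\ge\psi_0$. For fixed $\gamma$ and $\Phi$ near the identity, $\Phi\gamma$ is again an $\omega$-ray, and its value depends continuously on $\Phi$. So $p_0$ is lower semicontinuous, hence measurable. The symbol bounds follow by differentiating the density.

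Let $\gamma$ be an integral curve of $H$ on $[0,\tau]$. If $\varsigma\ll\omega$, then $\Phi\gamma$ is an $\omega$-ray, and $\mathsf D(\Phi\gamma)\ls\varsigma\int_\gamma\beta$ by \eqref{beta}. Appending $\Phi\gamma$ to the competitors in \eqref{value} gives
\[
p_0(\Phi\gamma(\tau))-p_0(\Phi\gamma(0))\ge\int_\gamma\big(B\circ\Phi-C\varsigma\omega^{-1}\beta\big).
\]
Now average in $\Phi$, divide by $\tau$ and let $\tau\to0$.
\end{proof}

\subsection{The multiplier}
Write $b^\Lambda v=b_1v+b_2\bar v$. For real scalars $q_\pm$ and an $m\times m$ matrix $\mathbf n$, let
\[
\mathbf q=\begin{pmatrix}q_+&\mathbf n\\\mathbf n^*&q_-\end{pmatrix},
\]
and let $\mathcal D\mathbf q$ be the Hermitian matrix
\[
\mathcal D\mathbf q=\begin{pmatrix}|\xi|Hq_+-q_+(b_1+b_1^*)\cdot\xi&2ia\mathbf n-(q_+b_2-q_-b_2^T)\cdot\xi\\ *&-|\xi|Hq_-+q_-(\bar b_1+b_1^T)\cdot\xi\end{pmatrix}.
\]
Suppose that $i\pa_tv+\pa_j(g^\Lambda)^{jk}\pa_kv+b^\Lambda\cdot\nabla v=0$, and that $\mathbf n$ has order one less than $q_\pm$. Then $\mathcal D\mathbf q$ is the principal symbol of the form $\frac d{dt}\re\la Op(\mathbf q)\mathbf v,\mathbf v\ra$, where $\mathbf v=(v,\bar v)$.

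\begin{proposition}\label{prop:mult}
Assume the hypotheses of Theorem \ref{main}, and let $\sigma\in\R$. For all large finite $\Lambda$ there is a symbol $\mathbf q$ with $q_\pm\approx|\xi|^{2\sigma}$ such that
\[
|\nabla_x^j\nabla_\xi^kq_\pm|+\frac{|\xi|}\Lambda|\nabla_x^j\nabla_\xi^k\mathbf n|\ls\Lambda^j|\xi|^{2\sigma-k},\qquad\mathcal D\mathbf q\le-\rho^{-2}|\xi|^{2\sigma+1}.
\]
\end{proposition}

\begin{proof}
Let $\eta>0$ be small and put $R=\eta^{-1/\delta}$. Let $\chi$ be a cutoff that vanishes for $|x|\le\frac12$ and equals one for $|x|\ge1$. Set $\tilde\beta=(1+\eta^{-1}\chi(x/R))\beta$. By \eqref{miz}, the integrals of $\tilde\beta$ on fine curves are bounded independently of $\eta$.

\emph{The smoothing multiplier.} Apply Lemma \ref{lem:value} with $\psi_0=0$ and with $B$ a large multiple of $\tilde\beta$. Call the result $p_1$. Then $0\le p_1\ls1$ uniformly in $\eta$, and $\mathbf q_1=|\xi|^{2\sigma}e^{p_1}\operatorname{diag}(1,-1)$ satisfies
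\begin{equation}\label{q1}
\mathcal D\mathbf q_1=|\xi|^{2\sigma+1}e^{p_1}(Hp_1+O(\beta))\ge|\xi|^{2\sigma+1}\tilde\beta .
\end{equation}

\emph{The energy multiplier.} Now take
\[
B=B^\Lambda=2\sigma H\log|\xi|+\lambda_{\max}\big(-(b_1+b_1^*)\cdot\xi/|\xi|\big),
\]
where $\lambda_{\max}$ is the largest eigenvalue. By \eqref{beta}, $|B|\ls\beta$ and $|B\circ\Phi-B|\ls\varsigma\beta$. So $A$ does not depend on $\eta$. We will choose $\psi_0$ with $|\psi_0|\le5A$. For small $\varsigma$, Lemma \ref{lem:value} gives $p_2$ with $|p_2|\le6A$ and $Hp_2\ge B-\eta\beta$.

Let $\mathbf q_2$ have the diagonal entries $q_\pm=|\xi|^{2\sigma}e^{-p_2(x,\pm\xi)}$. The first diagonal block of $\mathcal D\mathbf q_2$ is at most $C\eta|\xi|^{2\sigma+1}\beta$. The second is the complex conjugate of the first at $(x,-\xi)$, so it obeys the same bound. If $g_*$ is definite, take $\psi_0=0$ and choose $\mathbf n$ so that the off-diagonal block vanishes.

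Suppose that $g_*$ is indefinite. Then $m=1$, so $B$ is odd in $\xi$. For a null point $(x,\xi)$, let $\gamma$ be the unique complete ray with $\gamma(0)=(x,\xi)$, and put
\[
\psi(x,\xi)=\frac12\Big(\int_{-\infty}^0-\int_0^\infty\Big)B^\infty(\gamma(\tau))\,d\tau .
\]
Then $|\psi|\le A$, and $\psi$ is a primitive of $B^\infty$ along null rays. Reversing the ray shows that $\psi$ is even in $\xi$. Lemma \ref{lem:rays} and uniqueness show that it is continuous. Extend $\psi$ to a continuous, even, homogeneous function with $|\psi|\le A$, and set $\psi_0=\psi-4A\chi(x/4R)$.

We claim that there is $\varkappa>0$ such that, whenever $\omega\le\varkappa$ and $\Lambda\ge\varkappa^{-1}$,
\[
\psi\le p_0\le\psi+\eta\qquad\text{on }\{|x|\le2R,\ |a^\infty|\le3\varkappa|\xi|^2\}.
\]
The lower bound is clear. If the upper bound fails, we find $\omega_j\to0$, $\Lambda_j\to\infty$ and curves $\gamma_j$ whose endpoints converge to a null point, and whose values exceed $\psi+\eta$ at those endpoints. By \eqref{cost}, $\mathsf D(\gamma_j)\to0$ and $\gamma_j$ starts in $B(0,4R)$. By Lemma \ref{lem:rays}, the durations are bounded and a subsequence converges to a null ray $\gamma$ on some interval $[0,\tau]$. The values converge to
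\[
\psi_0(\gamma(0))+\int_\gamma B^\infty\le\psi(\gamma(\tau)).
\]
This contradiction proves the claim.

Fix such an $\omega$. For small $\varsigma$ and large $\Lambda$ we get $|p_2-\psi|\le2\eta$ where $|x|\le R$ and $|a|\le\varkappa|\xi|^2$. There $|q_+-q_-|\ls\eta|\xi|^{2\sigma}$. We take
\[
\mathbf n=\chi\big(a/\varkappa|\xi|^2\big)\,\frac{(q_+-q_-)\,b_2\cdot\xi}{2ia}.
\]
The off-diagonal block is then $O\big((\eta+1_{|x|\ge R})\beta|\xi|^{2\sigma+1}\big)$.

\emph{Conclusion.} In both cases $\mathcal D\mathbf q_2\le C_1\eta|\xi|^{2\sigma+1}\tilde\beta$, with $C_1$ independent of $\eta$. Put $\mathbf q=\eta^{-1}\mathbf q_2-(C_1+1)\mathbf q_1$, and fix $\eta$ so small that its diagonal entries are $\approx|\xi|^{2\sigma}$. The bound on $\mathcal D\mathbf q$ follows from \eqref{q1}. The bounds on $\mathbf n$ follow from $|\nabla^jb^\Lambda|\ls\Lambda^{j+1}$.
\end{proof}

\section{Multilinear estimates}\label{sec:multi}
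\subsection{The bilinear estimate}
\begin{proposition}\label{prop:bil}
Let $v$ be a $\theta$-wave and $v'$ a $\theta'$-wave. Suppose that $\kappa=\lambda_{\theta'}\ls\mu=\lambda_\theta$ and $\operatorname{dist}(4\theta,4\theta')\gtrsim\mu$. Then for all $r>0$,
\begin{equation}\label{bil}
\|v\,A_rv'\|_{L^2}=\|v'A_rv\|_{L^2}\ls(r+\kappa^{-1})^{-\frac{d-1}2}\mu^{-\frac12}S_\theta(v)S_{\theta'}(v').
\end{equation}
Moreover, $\|v\|_{X_{\theta''}}\ls S_\theta(v)$ whenever $\theta$ and $\theta''$ have a common neighbor. In particular $\|\cdot\|_{X^\sigma}\ls S^\sigma(\cdot)$.
\end{proposition}

\begin{proof}
By symmetry let $\kappa\le\mu$. We may assume $r\ge\kappa^{-1}$, because for smaller $r$ frequency localization gives $A_rv'\ls\sum_{j\ge0}2^{-j}A_{2^j/\kappa}v'$. We may also assume that $\mu$ is large. Then $g_1=g_\infty+G_{\le c\mu}$ is uniformly non-degenerate, since $G$ is bounded in $C^{1/2}$. Put $g_2=g_\infty+G_{\le c\kappa}$.

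Taking components, let $\Psi=v(x)\overline{v'(x')}$. On $\R^{2d}$ it solves
\[
i\pa_t\Psi+\pa_j\mathbf g^{jk}\pa_k\Psi=\mathbf f,\qquad\mathbf g=\operatorname{diag}(g_1(x),-g_2(x')),
\]
where $\mathbf f=(\cL_\mu v+i\ve\Delta v)\overline{v'}-v\,\overline{(\cL_\kappa v'+i\ve\Delta v')}$. Let $\varphi(h)=(r^2+|h|^2)^{1/2}$, and define the vector field $\mathbf X=(V,V)$ with $V=g_1(x)\nabla\varphi(x-x')$. Integration by parts gives
\begin{align*}
\frac d{dt}\im\int\bar\Psi\,\mathbf X\cdot\nabla\Psi={}&2\re\int\mathbf g^{jk}\pa_j\mathbf X^l\,\pa_k\bar\Psi\,\pa_l\Psi-\int\dv(\mathbf g^{jk}\mathbf X)\,\pa_j\Psi\,\pa_k\bar\Psi\\
&-\re\int(\dv\mathbf X)\bar\Psi\,\pa_j(\mathbf g^{jk}\pa_k\Psi)+\im\int\bar\Psi\,\pa_t\mathbf X\cdot\nabla\Psi\\
&+\re\int\bar{\mathbf f}\,(2\mathbf X\cdot\nabla+\dv\mathbf X)\Psi .
\end{align*}
The Hessian of $\varphi$ cancels in $\dv\mathbf X$, so $|\dv\mathbf X|\ls\mathfrak d_\mu(x)\ls\mu$. The Hessian appears only in the first term, where it contributes
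\[
2\re\int\nabla^2\varphi\big(g_1\nabla_x\bar\Psi+g_2\nabla_{x'}\bar\Psi,\ g_1(\nabla_x+\nabla_{x'})\Psi\big).
\]
Here we replace $g_2(x')$ by $g_1(x)$, which makes the integrand nonnegative. Since $|\nabla^2\varphi(h)|\le\min\{\kappa,|h|^{-1}\}$, the bound \eqref{lip} gives
\[
|\nabla^2\varphi(x-x')|\,|g_1(x)-g_2(x')|\ls\mathfrak d_\mu(x)+\mathfrak d_\kappa(x').
\]
The resulting error and all the other integrands are therefore bounded by a multiple of
\[
\big(\mu^2\mathfrak d_\mu(x)+\mu|\pa_tg_1(x)|+\mu\kappa\,\mathfrak d_\kappa(x')\big)\big(v^\sharp(x)v'^\sharp(x')\big)^2+\mu|\mathbf f|\,v^\sharp(x)v'^\sharp(x').
\]
The integral of this in $(t,x,x')$ is $O(\mu S_\theta(v)^2S_{\theta'}(v')^2)$, and so are the boundary terms in time. As $\nabla^2\varphi\gtrsim r^{-1}$ for $|h|\le r$, we obtain
\[
r^{-1}\int_{|h|\le r}\big\|\nabla\big(v\,\overline{v'(\cdot-h)}\big)\big\|_{L^2}^2dh\ls\mu\,S_\theta(v)^2S_{\theta'}(v')^2 .
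\]
The product has frequencies $\gtrsim\mu$, so \eqref{bil} follows from Plancherel's theorem.

If $\theta$ and $\theta''$ have a common neighbor and large frequency, then $4\theta\subset\pm15\theta''$. So \eqref{bil} bounds the supremum in $\|v\|_{X_{\theta''}}$. To bound $\rho^{-1}v$, let $v'$ be a fixed time-independent function of frequency at most one. Then $A_rv'\gtrsim r^{-d/2}$ on $B(0,r/2)$ for large $r$. Thus \eqref{bil} gives $\mu\|v\|^2_{L^2(|x|\le r)}\ls rS_\theta(v)^2$ for $r\ge1$, and we sum over dyadic $r$.
\end{proof}

\subsection{Bounds for the coefficients}
By \eqref{boot}, a box $\theta'$ of frequency $\kappa$ satisfies
\begin{equation}\label{size}
|U_{\theta'}|\ls\kappa^\iota\K u_{\theta'},\qquad\kappa^\iota S_{\theta'}(z_{\theta'})\ls\kappa^{-\frac d2-1+\alpha-8\delta}.
\end{equation}

\begin{lemma}\label{lem:U}
We have $\|U_\kappa\|_{L^\infty}\ls\kappa^{-\frac12-\delta}$, $\|\nabla U\|_{L^2L^\infty}=o(1)$ and $\|\la x\ra^{3/2}U\|_{L^\infty L^2}\ls1$. With $\mu=\lambda_\theta$ and $\kappa=\lambda_{\theta'}$,
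\begin{align}
\|\rho\,U_{\theta'}v\|_{L^2}&\ls\kappa^{-1-7\delta}(\kappa+\mu)^{-\frac12}\|v\|_{X_\theta}\quad\text{if $\theta,\theta'$ are separated},\label{strong}\\
\|U_\kappa v\|_{L^2}&\ls\kappa^{-\frac12-7\delta}(\kappa+\mu)^{-\frac12}\|v\|_{X_\theta}\quad\text{for all }\kappa.\label{weak}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{lem:J}(c) gives $\|U_\kappa(t)\|_{L^\infty}\ls\kappa^{-1+\alpha-8\delta}\la t\kappa\ra^{-\alpha}$. Hence
\[
\|U_\kappa\|_{L^2L^\infty}\ls\min\{\kappa^{-1-7\delta},T^{\frac12}\}.
\]
This proves the first two claims, and also \eqref{weak} when $\kappa\approx\mu$. Lemma \ref{lem:J}(b) gives $\la x/\kappa\ra^2|u_{\theta'}|\ls\K z_{\theta'}$, which proves the third claim.

Next, $\rho\ls\kappa^{\frac12-\alpha+\delta}\Omega_\kappa$. Using Lemma \ref{lem:J}(b) outside $Z_{\theta'}$ and (c) inside, we get
\[
\rho|u_{\theta'}|\ls\kappa^{\frac12-\alpha+\delta}\Big(\K z_{\theta'}+\sum_r(r\kappa)^\alpha A_rz_{\theta'}\Big).
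\]
Since $0<\alpha<\frac{d-1}2$, we have $\sum_r(r\kappa)^\alpha(r+\kappa^{-1})^{-\frac{d-1}2}\ls\kappa^{\frac{d-1}2}$. Now \eqref{strong} follows from \eqref{size} and the definition of $X_\theta$. It implies the remaining cases of \eqref{weak}.
\end{proof}

A \emph{coefficient} is a finite sum of functions $b=h(U)\,q(D)U$, where $h$ is smooth with values in real-linear maps and $q\in S^{1+\delta}$. Examples are $G$ and $\nabla G$. In the next two lemmas $b_\nu$ may be replaced by its image under a Fourier multiplier of order zero. In particular, the bounds for $b_\nu$ apply to $\nu G_\nu$.

\begin{lemma}\label{lem:dec}
For a coefficient $b$ we can write
\begin{equation}\label{dec}
b_\nu=\sum_{\lambda_{\theta'}\approx\nu}b_{\nu,\theta'}+O\Big(\sum_\kappa\min\{1,\kappa/\nu\}^{1-\delta}\kappa^{1+2\delta}\K|U_\kappa|^2\Big).
\end{equation}
Here $b_{\nu,\theta'}$ has Fourier support in $\pm2\theta'$, and $|b_{\nu,\theta'}|\ls\nu^{1+\delta}\K U_{\theta'}$. Moreover,
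\begin{equation}\label{decG}
\nu|G_\nu|\ls\nu|U_\nu|+\sum_\kappa\min\{\nu/\kappa,\kappa/\nu\}\kappa^{1+\delta}\K|U_\kappa|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $O_\lambda=\sum_\kappa\kappa^\delta\min\{1,\kappa/\lambda\}^2\K|U_\kappa|^2$. By Cauchy--Schwarz and \eqref{lip},
\begin{equation}\label{osc}
\int\lambda^d\la\lambda x'\ra^{-N}|U(x-x')-U(x)|^2dx'\ls O_\lambda(x),
\end{equation}
where the weight stands for any rapidly decreasing kernel at scale $\lambda^{-1}$. Expand $g(U(x-x'))$ to first order about $U(x)$, or about $0$ if $\nu=1$. This gives $|G_\nu|\ls|U_\nu|+O_\nu$, which is \eqref{decG}.

Let $V=q(D)U$ and $h^\lambda=h(0)+(h(U)-h(0))_{\le c\lambda}$. By \eqref{osc}, $|h(U)-h^\lambda|^2\ls O_\lambda$. Also $|V_{\le\lambda}|^2+|V_\lambda|^2\ls\lambda^{2+2\delta}O_\lambda$. Therefore
\[
b_\nu=P_\nu\Big(h^\nu V_{\le\nu}+\sum_{\lambda>\nu}h^\lambda V_\lambda\Big)+O\Big(\sum_{\lambda\ge\nu}\lambda^{1+\delta}\K O_\lambda\Big).
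\]
Only the boxes of $V$ with frequency $\approx\nu$ contribute to the first term, and they give the $b_{\nu,\theta'}$. Summing the second term in $\lambda$ gives \eqref{dec}.
\end{proof}

From now on we write $e_\nu=\nu|G_\nu|+|b_\nu|$.

\begin{lemma}\label{lem:tri}
Let $b$ be a coefficient, and put $\lambda_i=\lambda_{\theta_i}$.
\begin{enumerate}
\item[(a)] If $v_i$ has Fourier support in $\pm5\theta_i$, then
\[
\Big|\iint b_\nu v_1v_2\Big|\ls\nu^{-\delta}(\lambda_1+\lambda_2)^{-1}\|v_1\|_{X_{\theta_1}}\|v_2\|_{X_{\theta_2}} .
\]
Once the terms of \eqref{dec} excluded by these supports are discarded, the bound holds with absolute values inside the integral, and for arbitrary $v_i$.
\item[(b)] If $\nu\le4c\mu$ and $2^{-6}\mu\le\lambda_i\le2^6\mu$, then for arbitrary $v_i$,
\[
\mu\iint\K e_\nu\,|v_1||v_2|\ls\nu^{-\delta}\|v_1\|_{X_{\theta_1}}\|v_2\|_{X_{\theta_2}}.
\]
\item[(c)] We have $e_\nu\le C_\nu\la x\ra^{-3/2}$.
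\item[(d)] If $\mu=\lambda_\theta$, then $\iint|\pa_tG_{\le c\mu}||v|^2\le o(1)\|v\|_{X_\theta}^2$, uniformly in $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalize the $v_i$ and let $\lambda_2\le\lambda_1$. We may assume $\nu+\lambda_2\approx\lambda_1$, since otherwise nothing contributes. If $\theta'$ is separated from $\theta_2$, then \eqref{strong} gives
\[
\iint|b_{\nu,\theta'}v_1v_2|\le\|\rho^{-1}v_1\|_{L^2}\|\rho\,b_{\nu,\theta'}v_2\|_{L^2}\ls\nu^{-6\delta}\lambda_1^{-1}.
\]
Otherwise $\nu\approx\lambda_2\approx\lambda_1$, and by (T) a contributing $\theta'$ is separated from $\theta_1$. We then exchange $v_1$ and $v_2$. For the quadratic terms, use \eqref{weak} twice and $\kappa+\lambda_2\gtrsim\min\{1,\kappa/\nu\}\lambda_1$. Their total is at most a multiple of
\[
\lambda_1^{-1}\sum_\kappa\min\{1,\kappa/\nu\}^{\frac12-\delta}\kappa^{-12\delta}\ls\nu^{-\delta}\lambda_1^{-1}.
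\]

(b) The same proof applies, since every $\theta'$ is now separated from $\theta_2$.

(c) Write $b=h(0)V+O(|U||V|)$ with $V=q(D)U\in L^\infty L^2$. Then use $\la x\ra^{3/2}U\in L^\infty L^2$ and Bernstein's inequality.

(d) The equation and the product rule give $\pa_tG=\dv b'+O(1+|\nabla U|^2)$ for a coefficient $b'$, uniformly in $\ve$. The second term is $o(1)$ in $L^1L^\infty$. By (b), the first contributes $\sum_{\nu\le c\mu}\nu^{1-\delta}\mu^{-1}\ls\mu^{-\delta}$. It also contributes at most $C_\mu T$. The smaller of these two bounds is $o(1)$ uniformly in $\mu$.
\end{proof}

\section{The linear paradifferential flow}\label{sec:lin}
Let $b=(b^j)$ be a sum of terms $h(U)U$ and $h(U)\nabla U$, with values in the real-linear maps of $\mathbb C^m$. Let $b_*$ be its value at $u=u_*$. Define
\begin{equation}\label{para}
\cL=\cL_\infty+\sum_\mu\big(\pa_jG^{jk}_{\le c\mu}\pa_k+b^j_{\le c\mu}\pa_j\big)P_\mu .
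\end{equation}
By \eqref{close} and Lemma \ref{lem:tri}(c), for each fixed $\nu$ we have
\begin{equation}\label{freeze}
|P_\nu(G-G_*)|+|P_\nu(b-b_*)|\le o(1)\rho^{-2}.
\end{equation}

\begin{remark}\label{two}
To compare two solutions that satisfy \eqref{boot}, we also allow $U=(U^1,U^2)$ in the coefficients. The norm of $X_\theta$ is then the sum of the two corresponding norms, while $G$, $\ve$ and $S_\theta$ refer to one of the solutions. Lemmas \ref{lem:U}--\ref{lem:tri} and the results of this section hold in that setting, with the same proofs.
\end{remark}

\begin{proposition}\label{prop:LE}
Let $\sigma\ge0$ and $\eta>0$. If $T$ and $\cO$ are small enough, then all $v$ with $v,\pa_tv\in L^\infty H^{\sigma+2}$ satisfy
\begin{equation}\label{LE}
\|v\|_{LE^\sigma}+S^\sigma(v)\le C_\eta\big(\|v(0)\|_{H^\sigma}+\|\cL v\|_{Y^\sigma}\big)+\eta\|v\|_{X^\sigma}.
\end{equation}
\end{proposition}

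\subsection{The local energy estimate}
We first bound $\|v\|_{LE^\sigma}$. Take $\mathbf q$ from Proposition \ref{prop:mult}, cut off near $\xi=0$. On each annulus $|\xi|\approx\mu$, truncate it to $x$-frequencies at most $c\mu$. This changes $\mathbf q$ by a symbol of order $-\infty$ and preserves its derivative bounds. Let $\mathbf Q$ be the self-adjoint part of $P_{>\Lambda_1}Op(\mathbf q)P_{>\Lambda_1}$. For $\Lambda_1\gg\Lambda/c$, G\aa rding's inequality gives $\mathbf Q\ge0$. The operator $\mathbf Q$ couples only neighboring boxes.

Write
\[
\cL=i\pa_t+\pa_j(g^\Lambda)^{jk}\pa_k+b^\Lambda\cdot\nabla-i\ve\Delta+\sum_\mu(\pa\phi^\mu\pa+\psi^\mu\pa)P_\mu,
\]
and differentiate $\la\mathbf Q\mathbf v,\mathbf v\ra$ in time, where $\mathbf v=(v,\bar v)$. By the sharp G\aa rding inequality, the terms with $g^\Lambda$ and $b^\Lambda$ contribute at most
\[
-\|\rho^{-1}v\|_{H^{\sigma+1/2}}^2+C_\Lambda\|v\|_{H^\sigma}^2.
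\]
The viscosity contributes at most $C_\Lambda\|v\|_{H^\sigma}^2$, since $\mathbf Q$ is elliptic and nonnegative.

In the last sum only $\mu\ge\Lambda/c$ matters. For such $\mu$, let
\[
E^\mu=\Lambda\K P_{\le\Lambda}(G-G_*)+\K P_{\le\Lambda}(b-b_*)+\sum_{\Lambda<\nu\le c\mu}\K e_\nu .
\]
Then $\Lambda|\phi^\mu|+|\psi^\mu|\ls E^\mu$ and $|\phi^\mu(x)-\phi^\mu(x')|\ls|x-x'|(E^\mu(x)+E^\mu(x'))$. At frequency $\mu$, the kernel of $\mathbf Q$ is $O(\mu^{2\sigma+d}\la\mu(x-x')\ra^{-N})$, uniformly in $\Lambda$. Its off-diagonal blocks gain a factor $\Lambda/\mu$. So do its commutators with smooth Fourier multipliers at frequency $\mu$.

These bounds apply directly to the terms with $\psi^\mu$ and to the off-diagonal blocks. For a diagonal block $Q$ and $R=\sum_\mu\pa\phi^\mu\pa P_\mu$, the operator that occurs is
\begin{align*}
QR-R^*Q=\sum_\mu\Big(&[Q,\pa]\phi^\mu\pa P_\mu+\pa[Q,\phi^\mu]\pa P_\mu\\
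&+\pa\phi^\mu[Q,\pa P_\mu]+\pa[\phi^\mu,P_\mu]\pa Q\Big).
\end{align*}
Each term contains a commutator, which gains either $\Lambda/\mu$ or a difference of $\phi^\mu$. Hence the total contribution of the last sum is at most
\[
C\sum_\mu\mu^{2\sigma+1}\sum_{\lambda_\theta,\lambda_{\theta'}\approx\mu}\iint E^\mu\,\K v_\theta\,\K v_{\theta'}\le\big(C\Lambda^{-\delta}+o(1)\big)\|v\|_{X^\sigma}^2 ,
\]
by Lemma \ref{lem:tri}(b) and \eqref{freeze}. Here $C$ does not depend on $\Lambda$. Integrating in time gives
\[
\|v\|_{LE^\sigma}^2\le C_\Lambda\big(\|v(0)\|_{H^\sigma}^2+\|\cL v\|_{Y^\sigma}\|v\|_{X^\sigma}\big)+\big(C\Lambda^{-\delta}+o(1)\big)\|v\|_{X^\sigma}^2 .
\]
Taking $\Lambda$ large proves the bound for $\|v\|_{LE^\sigma}$ in \eqref{LE}.

\subsection{The energy estimate}
Let $\mu=\lambda_\theta$. The $L^2$ identity for $\cL_\mu$ and Lemma \ref{lem:tri}(d) show that every $\theta$-wave $f$ satisfies
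\begin{equation}\label{energy}
S_\theta(f)^2\le C_0^2\|f(0)\|_{L^2}^2+C\iint\big(|\cL_\mu f|+\mu\mathfrak d_\mu\K f\big)\K f+o(1)\|f\|_{X_\theta}^2,
\end{equation}
where $C_0$ is absolute. By \eqref{comm},
\begin{equation}\label{box}
|\cL_\mu v_\theta-P_\theta\cL v|\ls\mu\sum_{\nu\le4c\mu}\ \sum_{\mu/4\le\lambda_{\theta'}\le4\mu}\K(\K e_\nu\,\K v_{\theta'}).
\end{equation}
The differences between the truncations $G_{\le c\mu'}$, $\mu'\approx\mu$, are included here, since they have frequency $\approx\mu$. Insert \eqref{box} in \eqref{energy}. Use Lemma \ref{lem:tri}(b) for $\nu>\Lambda'$ and Lemma \ref{lem:tri}(c) for $\nu\le\Lambda'$. After summation,
\begin{align*}
S^\sigma(v)^2\ls{}&\|v(0)\|_{H^\sigma}^2+\|\cL v\|_{Y^\sigma}\|v\|_{X^\sigma}\\
&+\big((\Lambda')^{-\delta}+o(1)\big)\|v\|_{X^\sigma}^2+C_{\Lambda'}\|v\|_{LE^\sigma}^2 .
\end{align*}
Fix $\Lambda'$ large, and apply the local energy estimate with a correspondingly smaller $\eta$. This completes the proof of Proposition \ref{prop:LE}.

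\section{The weighted estimates}\label{sec:weight}
\subsection{Interactions in the outgoing zone}
Fix a box $\theta$ of frequency $\mu$. Let $\tau\in[\mu^{-1},T]$ be a power of two. Put $L=\tau\mu$ and
\[
Z_{\theta,\tau}=\{\tau\le t\le\min(2\tau,T),\ y/t\in15\theta\},\qquad\Gamma_\kappa=\mu L\la\tau\min(\kappa,\mu)\ra^{\alpha-1}.
\]
These sets cover $Z_\theta$. On $Z_{\theta,\tau}$ we have $\la x\ra\approx L$ and $\mu\Omega_\mu\approx\mu L^\alpha\ls\Gamma_\kappa$. The factor $\Gamma_\kappa$ decreases with $\kappa$, while $\kappa\Gamma_\kappa$ increases. It will be the cost of commuting $w(J)$ with the metric at frequency $\kappa$. In estimates on $Z_{\theta,\tau}$, the averages may depend on $\tau$.

\begin{lemma}\label{lem:zone}
Let $Z=Z_{\theta,\tau}$ and $\kappa=\lambda_{\theta'}$. Each of the following quantities is $O\big(\kappa^{-6\delta}L^{-\delta}S_\theta(z_\theta)\big)$:
\begin{enumerate}
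\item[(a)] $\kappa\Gamma_\kappa\|1_Z\,\K U_{\theta'}\,\K u_\theta\|_{L^1L^2}$, if $\kappa\ls\mu$ and $\theta'$ is separated from $\theta$;
\item[(b)] $\kappa\Gamma_\kappa\|1_Z\,\K|U_\kappa|^2\,\K u_\theta\|_{L^1L^2}$, for every $\kappa$;
\item[(c)] $\kappa\Gamma_\kappa\|1_Z\,\K U_{\theta'}\,\K u_\theta\|_{Y_{\theta''}}$, if $\kappa\approx\mu$ and $\theta''$ is separated from both $\theta$ and $\theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the factor $S_\theta(z_\theta)$.

(a) Let $L'=\la\tau\kappa\ra$, so that $L'\ls\min\{\kappa,L\}$. Define $z_{\theta'}$ with the final time $T'=\min(2\tau,T)$, as \eqref{boot} allows. The set $Z$ misses $Z_{\theta'}$. So Lemma \ref{lem:J}(b) gives
\[
\K U_{\theta'}\ls L^{-2}(L')^{2-\alpha}\kappa^\iota\K z_{\theta'}\qquad\text{on }Z.
\]
Expand $u_\theta$ by Lemma \ref{lem:J}(c), and apply \eqref{bil} on $[0,T']$. We have
\[
\sum_r(r/\tau)^\alpha\la r/\tau\ra^{-N}(r+\kappa^{-1})^{-\frac{d-1}2}\ls(L')^{-\alpha}\kappa^{\frac{d-1}2}.
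\]
Together with \eqref{size}, this gives
\[
\|1_Z\,\K U_{\theta'}\,\K u_\theta\|_{L^2}\ls L^{-2}(L')^{2-2\alpha}\mu^{-\frac12}\kappa^{-\frac32+\alpha-8\delta}.
\]
Passing to $L^1L^2$ gives a factor $\tau^{1/2}=(L/\mu)^{1/2}$. The quantity in (a) is therefore at most a multiple of
\[
(L'/L)^{\frac12}(L'/\kappa)^{\frac12-\alpha}\kappa^{-8\delta}\ls(\kappa/L)^\delta\kappa^{-8\delta}.
\]

(b) For $\kappa\ll\mu$ this follows from (a), since $U_\kappa$ is bounded. For $\kappa\gtrsim\mu$, put all three factors in $L^6_x$. Lemma \ref{lem:J}(c) and \eqref{size} give the bound
\[
\kappa\mu L^\alpha\cdot\tau\cdot\big(\kappa^{-\frac d6-1+\alpha-8\delta}L^{-\alpha}\big)^2\cdot\mu^{\frac d3}L^{-\alpha}
=(L/\kappa)^{1-2\alpha}(\mu/\kappa)^{\frac d3}\kappa^{-16\delta}.
\]
This suffices, because $L\le\mu\ls\kappa$.

(c) Let $\|v\|_{X_{\theta''}}\le1$. By Cauchy--Schwarz and the definition of $X_{\theta''}$,
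\[
\iint_Z(\K A_rz_\theta)^2|v|\le\|1_Z\K A_rz_\theta\|_{L^2}\|v\,\K A_rz_\theta\|_{L^2}\ls\tau^{\frac12}(r+\mu^{-1})^{-\frac{d-1}2}\mu^{-\frac12}.
\]
Now use Lemma \ref{lem:J}(c) and the triangle inequality in $L^2(|v|\,dx\,dt)$. Since $\alpha\le\frac{d-1}4$, the sum in $r$ is bounded by $\log(2\mu)$ times its term with $r=\mu^{-1}$. Hence
\[
\iint_Z(\K u_\theta)^2|v|\ls\log^2(2\mu)\,L^{\frac12-2\alpha}\mu^{\frac{d-3}2}.
\]
The same holds for $u_{\theta'}$, with the factor $S_{\theta'}(z_{\theta'})^2$. By Cauchy--Schwarz and \eqref{size}, the quantity in (c) is $O\big(\log^2(2\mu)(L/\mu)^{\frac12-\alpha}\mu^{-8\delta}\big)$.
\end{proof}

This gives a weighted version of Lemma \ref{lem:tri}(a). If $b$ is a coefficient, $q\in S^1$ and $\lambda_{\theta''}\ls\mu=\lambda_\theta$, then
\begin{equation}\label{wtri}
\big\|\Omega_\mu\tilde P_{\theta''}\big(b_\nu\,q(D)u_\theta\big)\big\|_{Y_{\theta''}}\ls\nu^{-\delta}S_\theta(z_\theta).
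\end{equation}
To see this, discard the terms of \eqref{dec} that do not contribute, and bound $\tilde P_{\theta''}$ by an average. Outside $Z_\theta$, use Lemma \ref{lem:J}(b) and then Lemma \ref{lem:tri}(a) with $v_1=\K z_\theta$. On $Z_{\theta,\tau}$, the quadratic terms are covered by Lemma \ref{lem:zone}(b). By (T), each remaining $b_{\nu,\theta'}$ is covered by part (a) or part (c) of that lemma. The factor $L^{-\delta}$ lets us sum in $\tau$.

\subsection{Paralinearization}
\begin{lemma}\label{lem:para}
There is an operator $\cL$ of the form \eqref{para} such that, for each $\sigma\ge s$,
\[
\|\cL u\|_{Y^\sigma}\le o(1)\|u\|_{X^\sigma},\qquad
\sum_\theta\lambda_\theta^{2\sigma}\|\Omega_{\lambda_\theta}\tilde P_\theta\cL u\|_{Y_\theta}^2\le o(1)\,\mathcal N^\sigma(T)^2 .
\]
\end{lemma}

\begin{proof}
In real components, the nonlinearity in \eqref{visc} is a sum of terms of two kinds. The first kind is $h(U)V$, where $h(0)=0$ and $V$ is a derivative of $u$ of order at most two. Order two occurs only in $G^{jk}\pa_j\pa_ku$. The second kind, present only if $\iota=0$, is $h(U)V_1V_2$ with first derivatives $V_1,V_2$.

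Fix $\theta$ with $\lambda_\theta=\mu$, and write $f^l=f_{\le c\mu}$ and $f^h=f-f^l$. Let $P'_\mu$ be a fattened version of $P_\mu$. Modulo terms annihilated by $\tilde P_\theta$,
\begin{align*}
h(U)V&=h(U)V^h+h'(U)U^h\,V^l+EV^l,\qquad E:=P'_\mu\big(h(U)-h'(U)U^h\big),\\
h(U)V_1V_2&=h(U)\big(V_1V_2^h+V_2V_1^h-V_1^hV_2^h\big)+P'_\mu h(U)\,V_1^lV_2^l .
\end{align*}

\emph{The last term in each line.} We follow Meyer's proof of Bony's theorem \cite{Bony,Mey}. Write $h(U)-h(0)=\sum_\kappa h^{(\kappa)}U_\kappa$, where $h^{(\kappa)}=\int_0^1h'(U_{\le\kappa/2}+rU_\kappa)\,dr$. Lemma \ref{lem:U} gives
\[
|h^{(\kappa)}-h'(U)|+\kappa^{-j}|\nabla^jh^{(\kappa)}|\ls\kappa^{-\frac12-\delta}\qquad(j\ge1).
\]
If $\kappa\le c\mu$, only the frequencies $\approx\mu$ of $h^{(\kappa)}$ enter $E$. Therefore
\[
\mu^{\frac12}|E|+|P'_\mu h(U)|\ls\sum_\kappa\min\{1,\kappa/\mu\}^N\kappa^\iota\K u_\kappa .
\]
Put $\Xi=\sum_{\nu\le c\mu}\nu\K U_\nu$. Then $|V^l|\ls\mu^{1-\iota}\Xi$ and $|V_1^lV_2^l|\ls\mu^{1/2}\Xi$. So both terms are bounded by a multiple of
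\[
\mu^{\frac12}\,\Xi\sum_\kappa\min\{1,\kappa/\mu\}^N(\kappa/\mu)^\iota\K u_\kappa .
\]
By \eqref{strong}, $\|\mu^{1/2}\Xi f\|_{Y_\theta}\ls\|\rho^{-1}f\|_{L^2}$. For $\lambda_{\theta'}=\kappa$ we have $\rho^{-1}\Omega_\kappa\K u_{\theta'}\ls\K z_{\theta'}$. This follows from Lemma \ref{lem:J}(b) and the bound $\Omega_\kappa\ls\rho$ on $Z_{\theta'}$. In view of \eqref{Om}, the weighted $Y_\theta$ norm of these terms is at most a multiple of
\[
T^{\frac12}\sum_{\theta'}\min\big\{(\lambda_{\theta'}/\mu)^N,(\lambda_{\theta'}/\mu)^{\iota+2-\alpha}\big\}\|z_{\theta'}\|_{L^\infty L^2}.
\]
Schur's test applies, because $\sigma>\iota+2-\alpha$.

\emph{The other terms.} If $\iota=0$ and $V$ has order two, write
\[
h'(U)U^hV^l=\mu^{-\delta}\,h'(U)(\mu u^h)\,(\mu^{\delta-1}V^l).
\]
In all other cases substitute $V^l=V-V^h$ in this term. The multipliers $\mu^{\delta-1}\nabla^2P_{\le c\mu}$ and $\mu^\delta\nabla P_{>c\mu}$ are bounded in $S^{1+\delta}$, and $\mu P_{>c\mu}$ is bounded in $S^1$. What remains is thus
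\[
\pa_jG^{jk}\pa_ku^h+b^j\pa_ju^h+\mu^{-\delta}\sum b'\,q(D)u^h .
\]
Here $b$ is as in Section \ref{sec:lin} and does not depend on $\mu$. The last sum is finite, and in it the coefficients $b'$ and the symbols $q\in S^1$ obey uniform bounds. We use this $b$ to define $\cL$.

The first two terms differ from their counterparts in \eqref{para} by interactions of $G_\nu$ or $b_\nu$ with $u_\kappa$, where $\nu\approx\kappa\gtrsim\mu$. So every error involves some $u_{\theta'}$ of frequency $\kappa\gtrsim\mu$ and a coefficient at frequency $\nu\ls\kappa$, and it carries a gain $\mu^{-\delta}$. By \eqref{Om} and \eqref{wtri}, after summation in $\nu$, the product of $\mu^\sigma$ and its weighted $Y_\theta$ norm is at most a multiple of
\[
\mu^{-\delta}(\mu/\kappa)^{\sigma-2+\alpha}\kappa^\sigma S_{\theta'}(z_{\theta'})\ls\kappa^{-\delta}\mathcal N^\sigma(T).
\]
This is summable over all pairs $\theta,\theta'$. Each term is also at most $C_\kappa T\mathcal N^\sigma(T)$, by an estimate in $L^1L^2$. Hence the sum is $o(1)\mathcal N^\sigma(T)$.

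The unweighted bound is proved in the same way, with Lemma \ref{lem:tri}(a) in place of \eqref{wtri}.
\end{proof}

\subsection{Commuting with the weight}
Let $\mu=\lambda_\theta$ and $\nu\le16c\mu$. For a function $e\ge0$, put
\[
\cE_{\theta,\nu}(e)=\sup\|\mu\Omega_\mu\K e\,\K u_\theta\|_{Y_{\theta'}}+\sum_\tau\sup\Gamma_\nu\|1_{Z_{\theta,\tau}}\K e\,\K u_\theta\|_{L^1L^2}.
\]
The suprema are over boxes with $\mu/8\le\lambda_{\theta'}\le8\mu$, and over averages with fixed, sufficiently large moment bounds. Let $\vartheta_R=\min\{1,\la x\ra/R\}$.

\begin{lemma}\label{lem:comm}
We have
\begin{gather}
\cE_{\theta,\nu}(e_\nu)\ls\nu^{-\delta}S_\theta(z_\theta),\qquad\cE_{\theta,\nu}(\vartheta_Re_\nu)\le C_\nu R^{-\delta}S_\theta(z_\theta),\label{Esmall}\\
\cE_{\theta,\nu}(1_{|x|\le R}\,e_\nu)\le C_{\nu,R}\,\mu^{\frac12}\|\rho^{-1}(u_\theta,w(J)u_\theta)\|_{L^2}.\label{Eloc}
\end{gather}
If $\phi$ has frequencies at most $4\nu$, and $\theta'$ is as above, then
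\begin{equation}\label{Wcomm}
\|[W_\mu,\pa_j\phi\,\pa_k]u_\theta\|_{Y_{\theta'}}\ls\cE_{\theta,\nu}(\nu|\phi|).
\end{equation}
\end{lemma}

\begin{proof}
Outside $Z_\theta$, the bounds \eqref{Esmall} follow from Lemma \ref{lem:J}(b) and Lemma \ref{lem:tri}(b),(c). On $Z_{\theta,\tau}$ we use Lemma \ref{lem:zone}(a),(b). In the first part of $\cE_{\theta,\nu}$ we combine them with \eqref{dec}. In the second part, which is needed only for the metric, $e_\nu$ is understood to be $\nu|G_\nu|$. There we use \eqref{decG} and $\Gamma_\nu\le\max\{1,\kappa/\nu\}\Gamma_\kappa$. In both cases the bound is a multiple of
\[
L^{-\delta}\sum_\kappa\min\{1,\kappa/\nu\}^{1-\delta}\kappa^{-4\delta}S_\theta(z_\theta)\ls(\nu L)^{-\delta}S_\theta(z_\theta).
\]
Summing in $\tau$, and using $\vartheta_R\ls\min\{1,L/R\}$ on $Z_{\theta,\tau}$, gives \eqref{Esmall}.

In \eqref{Eloc} we have $\K e\le C_{\nu,R}\la x\ra^{-N}$. Lemma \ref{lem:J}(b) implies $\Omega_\mu\K u_\theta\ls\la x\ra^2\K(u_\theta,w(J)u_\theta)$ everywhere, which bounds the first part. For the second, use H\"older's inequality in time, $\Gamma_\nu\tau^{1/2}\le\mu^{1/2}L^{3/2}$ and $\la x\ra\approx L$.

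We turn to \eqref{Wcomm}. By the Leibniz rule,
\[
|[\la J\ra^2,\pa\phi\,\pa]u_\theta|\ls\mu\ell_\mu^2\,\nu\K\phi\,\K u_\theta,
\]
which settles the third component of $W_\mu$. The commutators $[w(J),\pa_j]$ have the form $p(J)$ with $p\in S^{\alpha-1}$. The terms containing them are covered by Lemma \ref{lem:J}(a). It remains to estimate $\mu[w(J),\phi]f$ with $f=\pa_ku_\theta$.

Outside $Z_\theta$ we replace $w(J)$ by $w(J)\tilde P_\theta$. Lemma \ref{lem:J}(b) and \eqref{lip} then give the bound $\nu\Omega_\mu\K(\K\phi\,\K f)$. On $Z_\theta\cap\{\tau\le t\le2\tau\}$, we get from \eqref{boost} and \eqref{lip} that
\begin{multline*}
|[w(J),\phi]f(x)|\ls\int|\hat w(h)|\min\{\tau|h|,\nu^{-1}\}\\
\times\nu\big(\K\phi(x)+\K\phi(x-th)\big)|f(x-th)|\,dh .
\end{multline*}
Here $(t,x-th)\in Z_{\theta,\tau}$ on the support of $\hat w$. The kernel is dominated by $|h|^{-d-\alpha}\min\{\tau|h|,\nu^{-1}\}1_{|h|\le1}$, which is radially decreasing and has mass $\approx\tau\la\tau\nu\ra^{\alpha-1}=\mu^{-2}\Gamma_\nu$. Hence, on this set,
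\[
\mu|[w(J),\phi]f|\ls\Gamma_\nu\,\K\big(1_{Z_{\theta,\tau}}\nu\K\phi\,\K u_\theta\big).
\]
Estimating this in $L^1L^2$ proves \eqref{Wcomm}.
\end{proof}

We keep the convention made in this proof: in the second part of $\cE_{\theta,\nu}$, the term $|b_\nu|$ is always omitted from $e_\nu$. That part is used only through \eqref{Wcomm}.

\subsection{Proof of the main a priori estimate}
\begin{proposition}\label{prop:apriori}
Let $\sigma\ge s$ and $u\in L^\infty\cH^{\sigma+10}$, and assume \eqref{boot}. If $T$ and $\cO$ are small enough, then
\begin{equation}\label{apriori}
\|u\|_{X^\sigma}\ls\|u_0\|_{H^\sigma},\qquad\mathcal N^\sigma(T)\ls\|u_0\|_{\cH^\sigma}.
\end{equation}
Moreover, for each fixed $\theta$,
\begin{equation}\label{low}
S_\theta(z_\theta)\le2C_0\|z_\theta(0)\|_{L^2}+o(1)\,\mathcal N^\sigma(T).
\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from Propositions \ref{prop:bil} and \ref{prop:LE} and Lemma \ref{lem:para}. Write $\mathcal N=\mathcal N^\sigma(T)$, and set
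\[
\cW=\la D\ra^{-\alpha}w(J).
\]

\emph{Step 1: reduction to a local energy bound.} With $\mu=\lambda_\theta$,
\[
\cL_\mu z_\theta=W_\mu\cL_\mu u_\theta+[\pa_jG^{jk}_{\le c\mu}\pa_k,W_\mu]u_\theta-i\ve[\Delta,W_\mu]u_\theta .
\]
At each time, the last term has $L^2$ norm $O(\ve\mu\|z_\theta(t)\|_{L^2})$. Its $L^1L^2$ norm is therefore $O(T^{1/2}S_\theta(z_\theta))$. For the first term we use \eqref{box} and Lemma \ref{lem:J}(a), and for the second we use \eqref{Wcomm}. We also have $|z_\theta|\ls\Omega_\mu\K u_\theta$. So \eqref{energy} and Proposition \ref{prop:bil} give
\[
S_\theta(z_\theta)\le2C_0\|z_\theta(0)\|_{L^2}+C\|\Omega_\mu\tilde P_\theta\cL u\|_{Y_\theta}+C\sum_{\nu\le4c\mu}\ \sum_{\mu/4\le\lambda_{\theta'}\le4\mu}\cE_{\theta',\nu}(e_\nu).
\]
For fixed $\theta$ and small $T$, the zones are empty and the double sum is at most $C_\theta T\mathcal N$. With Lemma \ref{lem:para}, this proves \eqref{low}.

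Now sum over $\theta$. For $\nu>\Lambda$ use \eqref{Esmall}. For $\nu\le\Lambda$ write $e_\nu\le\vartheta_Re_\nu+1_{|x|\le R}\,e_\nu$, and use \eqref{Esmall} and \eqref{Eloc}. If $\Lambda$ and then $R$ are large, the terms from \eqref{Esmall} are absorbed on the left.

To sum \eqref{Eloc}, note that $[w(J),P_\theta]$ is unitarily equivalent to $[w(y),P_\theta]$. Its $L^2$ norm is $O(\mu^{-1})$, because $w$ is Lipschitz. So we may replace $w(J)u_\theta$ by $P_\theta w(J)u$. Using the first bound in \eqref{apriori}, we obtain
\begin{equation}\label{step1}
\mathcal N\ls\|u_0\|_{\cH^\sigma}+\|\cW u\|_{LE^{\sigma+\alpha}} .
\end{equation}

\emph{Step 2: the equation for $\cW u$.} We claim that for every $\eta'>0$,
\begin{equation}\label{step2}
\|\cL\cW u\|_{Y^{\sigma+\alpha}}\le(\eta'+o(1))\mathcal N+C_{\eta'}\|u\|_{X^\sigma}.
\end{equation}
Let $\chi_R=\chi_1(x/R)$, where $\chi_1$ is a real Schwartz function with $\chi_1(0)=1$ and Fourier support in $B(0,1)$. Split $\cL=\cL_\infty+\mathcal C+\mathcal R$, where $\mathcal C$ is the part of \eqref{para} formed with the coefficients $\chi_RG_\nu$ and $\chi_Rb_\nu$ for $\nu\le\Lambda$. Then
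\[
\cL\cW u=\cW\cL u-i\ve[\Delta,\cW]u+[\mathcal R,\cW]u+[\mathcal C,\cW]u .
\]
The first term is $o(1)\mathcal N$ in $Y^{\sigma+\alpha}$, by Lemmas \ref{lem:J}(a) and \ref{lem:para}, since $P_\theta\cW=P_\theta\cW\tilde P_\theta$. The second is $o(1)\mathcal N$ as in Step 1.

The coefficients of $\mathcal R$ at frequency $\nu$ are controlled by $e_\nu$ if $\nu>\Lambda$, and by $\vartheta_Re_\nu$ otherwise. Write
\[
[\mathcal R,\cW]u=\sum_\theta\Big([\mathcal R,\la D\ra^{-\alpha}]w(J)u_\theta+\la D\ra^{-\alpha}[\mathcal R,w(J)]u_\theta\Big).
\]
On $\theta$-waves, $\mathcal R$ equals a single operator $\pa\phi\,\pa$, up to first order terms like those in \eqref{box}. For the first commutator we use \eqref{comm} and Lemma \ref{lem:tri}(b),(c). For the second we use \eqref{Wcomm} on $\pa\phi\,\pa$, Lemma \ref{lem:J}(a) on the first order terms, and then \eqref{Esmall}. This gives
\[
\|[\mathcal R,\cW]u\|_{Y^{\sigma+\alpha}}\le(C\Lambda^{-\delta}+C_\Lambda R^{-\delta})\,\mathcal N\le\eta'\mathcal N,
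\]
once $\Lambda$ and then $R$ are large.

The operator $\mathcal C$ is not small. Here we use the fact that $\cW$ is close to the number $t^\alpha$ when $x$ is bounded. The symbol $w_t(y-\zeta)-\la\zeta\ra^\alpha$ has order zero in $\zeta$, with seminorms that grow polynomially in $y$. Substitute $\zeta=t\xi$, and note that $\la t\xi\ra^\alpha-t^\alpha\la\xi\ra^\alpha$ is bounded in $S^0$. It follows that
\[
\cW-t^\alpha=\la D\ra^{-\alpha}\big(w(J)-t^\alpha\la D\ra^\alpha\big)
\]
has order $-\alpha$ on each unit cube, uniformly in $t$, with seminorms that grow polynomially in the position of the cube.

The operator $\mathcal C$ has order two, a scalar principal symbol and Schwartz coefficients. All the kernels involved are smooth and rapidly decreasing in $x-x'$ when $|x-x'|\ge1$, so we may apply the calculus on unit cubes and sum. Thus $[\mathcal C,\cW]=[\mathcal C,\cW-t^\alpha]$ has order $1-\alpha$, with rapid decay in $x$. Consequently
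\[
\|[\mathcal C,\cW]u\|_{Y^{\sigma+\alpha}}\ls\|\rho[\mathcal C,\cW]u\|_{L^2H^{\sigma+\alpha-1/2}}\le C_{\Lambda,R}\|u\|_{LE^\sigma}.
\]
This proves \eqref{step2}.

\emph{Step 3: conclusion.} Since $\cW u=\la D\ra^{-\alpha}\sum_\theta w(J)u_\theta$, Proposition \ref{prop:bil} gives $\|\cW u\|_{X^{\sigma+\alpha}}\ls\mathcal N$. Proposition \ref{prop:LE} and \eqref{step2} now yield
\[
\|\cW u\|_{LE^{\sigma+\alpha}}\le C_{\eta,\eta'}\|u_0\|_{\cH^\sigma}+\big(C\eta+C_\eta\eta'+o(1)\big)\mathcal N .
\]
Insert this in \eqref{step1}, and choose first $\eta$ and then $\eta'$ small.
\end{proof}

\section{Well-posedness for the nonlinear flow}\label{sec:wp}
\subsection{Closing the bootstrap}
Let the radius of $\cO$ be at most one. Choose $M$, depending only on $\|u_*\|_{\cH^s}$, such that
\[
2C_0\Big(\sum_\theta\lambda_\theta^{2s_0}\|z_\theta(0)\|_{L^2}^2\Big)^{1/2}\le M-2
\]
for all $u_0\in\cO$ and all $T<1$. Suppose that \eqref{boot} holds. Apply Proposition \ref{prop:apriori} with $\sigma=s$, using \eqref{low} for $\lambda_\theta\le\Lambda$ and \eqref{apriori} for $\lambda_\theta>\Lambda$. We get
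\[
\mathcal N^{s_0}(T)\le M-2+o(1)+C\Lambda^{s_0-s}\le M-1,
\]
if $\Lambda$ is large and then $T$ and $\cO$ are small. For a regular solution, $\mathcal N^{s_0}(T')$ is continuous in $T'$, and its limit as $T'\to0$ is at most $M-2$. We can therefore fix $T$ and $\cO$, independent of $\ve$, such that every regular solution on a subinterval $[0,T']$ with data in $\cO$ satisfies \eqref{boot}. We also arrange that Proposition \ref{prop:apriori} applies with $\sigma=n$.

\subsection{Uniqueness and the weak Lipschitz bound}
Let $u^1,u^2$ be regular solutions with viscosities $\ve_1,\ve_2$. Put $v=u^1-u^2$, and work in the setting of Remark \ref{two}. The mean value theorem gives
\[
i\pa_tv+\pa_jg^{jk}(U^1)\pa_kv-i\ve_1\Delta v+\pa_j(b'^jv)+b''^j\pa_jv+Vv=i(\ve_1-\ve_2)\Delta u^2 .
\]
Here $b'$ and $b''$ are as in Section \ref{sec:lin}, and $|V|\ls1+|\nabla U|^2$. When $\iota=0$, we have rewritten the terms $h(U)v\,\pa_j\pa_ku^2$ by moving one derivative outside. By Lemma \ref{lem:U}, $\|V\|_{L^1L^\infty}=o(1)$.

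Form $\cL$ with $b=b'+b''$. Consider the remaining terms of $\cL v$ with input box $\theta_1$ and output box $\theta_2$, and put $\lambda=\lambda_{\theta_1}+\lambda_{\theta_2}$. In each of them, either the coefficient has frequency $\nu\approx\lambda$, or the term is $(\dv b'_\nu)v_{\theta_1}$ with $\nu\ls\lambda$. By Lemma \ref{lem:tri}(a), their sum has $Y_{\theta_2}$ norm $O(\lambda^{-\delta}\|v\|_{X^0})$. This norm is also at most $C_\lambda T\|v\|_{X^0}$. Hence
\[
\|\cL v\|_{Y^0}\le o(1)\|v\|_{X^0}+C|\ve_1-\ve_2|\,\|u^2\|_{L^\infty H^2}.
\]
Apply Proposition \ref{prop:LE} with $\sigma=0$, and do the same with $u^1$ and $u^2$ exchanged. By Proposition \ref{prop:bil}, the two quantities $S^0(v)$ together control $\|v\|_{X^0}$. After a last reduction of $T$ and $\cO$, we obtain
\begin{equation}\label{diff}
\|u^1-u^2\|_{L^\infty L^2}\ls\|u_0^1-u_0^2\|_{L^2}+|\ve_1-\ve_2|\,\|(u^1,u^2)\|_{L^\infty H^2}.
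\end{equation}
In particular, regular solutions are unique.

\subsection{Existence}
For $\ve>0$, the real form of \eqref{visc} is a strongly parabolic quasilinear system, since its principal symbol has real part $\ve|\xi|^2$. By the standard energy theory \cite[Chapter 7]{Tay}, data in $H^\infty$ give a unique $H^\infty$ solution, which continues as long as its $H^n$ norm is bounded. If the datum is Schwartz, then so is the solution, by weighted energy estimates for the linear parabolic system with smooth bounded coefficients that it satisfies.

Let $u_0\in\cO$ be Schwartz. By \eqref{apriori}, these solutions $u^\ve$ exist on $[0,T]$ and are bounded in $L^\infty H^n$. They are also bounded in $L^\infty\cH^{n-2}$, because $\|\la x\ra^2u_\theta\|_{L^2}\ls\lambda_\theta^2\|z_\theta\|_{L^2}$. By \eqref{diff}, they converge as $\ve\to0$ to a regular solution. This proves (i), and it proves (iii) for Schwartz data.

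By density and the Lipschitz bound, the solution map extends to $\cO$, and (iii) persists. The approximating solutions are bounded in $L^\infty H^s$, so they converge in $C([0,T];H^{s_0})$. This is enough to pass to the limit in the equation.

\subsection{Continuous dependence}
We use the argument of Bona and Smith \cite{BS}. For $u_0\in\cO$ and large $k$, let $u^{(k)}$ be the solution with datum $P_{\le2^k}u_0\in\cO$. Put $c_k=\sum_j2^{-|j-k|}\|P_{2^j}u_0\|_{H^s}$. By (iii), for $\sigma=0$ and $\sigma=n$,
\[
\|u^{(k+1)}-u^{(k)}\|_{L^\infty H^\sigma}\ls2^{k(\sigma-s)}c_k .
\]
Hence $\|u-u^{(k)}\|_{L^\infty H^s}^2\ls\sum_{j\ge k}c_j^2$. This tends to zero uniformly for $u_0$ in a compact subset of $\cO$. By interpolation in (iii), each map $u_0\mapsto u^{(k)}$ is continuous into $C([0,T];H^s)$. Therefore so is $u_0\mapsto u$. This proves (ii) and completes the proof of Theorem \ref{main}.

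\section{Two counterexamples}\label{sec:ex}
Both examples use a high frequency limit on the time scale $\mu^{-1}$, as in Mizohata's argument \cite{Miz}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose that the conclusion of Theorem \ref{main} holds. Let $u$ be the solution with a real Schwartz datum $f\in\cO$, and write $\Box$ for the constant coefficient spatial operator in \eqref{ex1}. Perturb $f$ in the direction $v_0=e^{i\mu x_1}\chi$, where $\chi\in C_c^\infty$. By (iii), the perturbed solutions converge to $u$ in $L^\infty C^3$, and the difference quotients have a weak limit point $v$. It satisfies $v(0)=v_0$ and
\[
i\pa_tv+\Box v+\re(\pa_1u)\pa_2^2v+\pa_2^2u\,\re(\pa_1v)=0,\qquad\|v\|_{L^\infty L^2}\le C\|\chi\|_{L^2}.
\]
Put $\tau=2\mu t$ and $(V,\tilde V)=e^{-i\mu x_1+i\mu^2t}(v,\bar v)$. The conjugate equation gives $2\mu^2\tilde V=O(\mu)$ in distributions, so $\tilde V\to0$ weakly as $\mu\to\infty$. The equation itself gives
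\[
(\pa_\tau+\pa_1)V+\tfrac14\pa_2^2u\,(V+\tilde V)=O(\mu^{-1})\quad\text{in }L^\infty H^{-2}.
\]
So a weak limit of $V$ solves $(\pa_\tau+\pa_1)V=-\frac14\pa_2^2f\,V$ with $V(0)=\chi$, and it satisfies $\|V(\tau)\|_{L^2}\le C\|\chi\|_{L^2}$ for all $\tau\ge0$. Since $\chi$ is arbitrary and $f$ may be replaced by $-f$,
\[
\Big|\int_\R\pa_2^2f(x_1,0)\,dx_1\Big|\le4\log C\qquad\text{for all real Schwartz }f\in\cO .
\]
Take $f=f_1(x_1)f_2(x')$, supported in a unit cube, with $f_1$ fixed. The bound then forces $\pa_2^2\delta_0\in H^{-s}(\R^{d-1})$, that is, $s>\frac{d+3}2$.

In $l^1H^s$, take $f=\lambda^{\frac d2-1-s}f_1(x_1/\lambda)f_2(\lambda x')$, with $\hat f_1$ supported in a ball and $\hat f_2$ in an annulus. These functions are bounded in $l^1H^s$. For suitable $f_1,f_2$ the integral is a nonzero multiple of $\lambda^{\frac d2+2-s}$. Hence $s\ge\frac d2+2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{system}]
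Let $\Box=\pa_1\pa_2+\pa_3^2+\dots+\pa_d^2$, and consider
\begin{gather*}
(i\pa_t+\Box)u_1=\re(u_3)\,\pa_1\bar u_2,\qquad(i\pa_t+\Box)u_2=-\re(u_3)\,\pa_1\bar u_1,\\
(i\pa_t+\Box)u_3=0 .
\end{gather*}
Let $x''$ denote all the variables except $x_2$. Take $u_*=(0,0,\phi)$, where $\phi$ is a real Schwartz function equal to $\operatorname{sech}x_2$ for $|x''|\le1$. For a nonzero real $\chi\in C_c^\infty(\{|x''|<1\})$, put
\[
f=\chi(x'')\operatorname{sech}x_2\,\big(e^{x_2/2},\,e^{-x_2/2}\big),\qquad
\mathcal A=\begin{pmatrix}-\pa_2&\phi\\\phi&\pa_2\end{pmatrix}.
\]
A direct computation gives $\mathcal Af=\frac12f$. This is the classical bound state of the Zakharov--Shabat operator.

Take the data $(u_1,\bar u_2)(0)=\eta\mu^{-s}e^{i\mu x_1}f$ and $u_3(0)=\phi$. They lie within $O(\eta)$ of $u_*$ in both $\cH^s$ and $l^1H^s$, uniformly in $\mu$. Suppose that they have solutions bounded in $L^\infty([0,T];H^s)$. Then
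\[
V(\tau)=e^{-i\mu x_1}\la D\ra^s(u_1,\bar u_2)(\tau/\mu)
\]
is bounded in $L^\infty([0,\mu T];L^2)$. Since $u_3$ is a fixed smooth function, we have $\pa_\tau V=\mathcal AV+O(\la\tau\ra\mu^{-1})$ in $H^{-2}$. A weak limit as $\mu\to\infty$ is thus bounded in $L^2$ for all $\tau\ge0$, and it solves $\pa_\tau V=\mathcal AV$ with $V(0)=\eta f$. But the only $L^2$ solution of this symmetric hyperbolic system is $\eta e^{\tau/2}f$, which is unbounded.
\end{proof}

\end{document}
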